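\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}(n,\R)}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\mean}{\mathbb{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[The volume of the discriminant via the divergence theorem]
{On the volume of the set of symmetric matrices with repeated eigenvalues:
a proof by the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Breiding, Kozhasov and Lerario: the set
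of real symmetric $n\times n$ matrices of unit norm with a repeated eigenvalue
has $\binom n2$ times the volume of the unit sphere of the same dimension. We
write the ratio of the two volumes as a flux through the walls of the Weyl
chamber, and compute this flux from the harmonicity of the Vandermonde
polynomial. The proof needs no special functions and no Random Matrix Theory.
The random matrix integral on which the original proof rests follows as a
by-product.
\end{abstract}
\maketitle

\section{Introduction}
This note is about the \emph{discriminant}
\[
\Delta=\{A\in\Sym : \|A\|=1 \text{ and $A$ has a repeated eigenvalue}\},
\qquad n\geq 2.
\]
The space $\Sym$ of real symmetric matrices has dimension
$N=\frac{n(n+1)}2$ and carries the Frobenius norm $\|A\|=\sqrt{\tr(A^TA)}$.
All volumes and integrals on this space and on its submanifolds are taken with
respect to the metric induced by this norm.

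The matrices with one double and $n-2$ simple eigenvalues form a smooth
submanifold of codimension two in $\Sym$; see \cite{Arnold}. This submanifold
is a cone, and its intersection with the unit sphere is the smooth part
$\Delta_{\mathrm{sm}}$ of the discriminant. The \emph{volume} $|\Delta|$ is, by
definition, the $(N-3)$-dimensional volume of $\Delta_{\mathrm{sm}}$.

\subsection{The volume of the discriminant}
Our purpose is to give a simple proof of the following result of Breiding,
Kozhasov and Lerario \cite[Theorem 1.1]{BKL}.

\begin{thm}[The volume of the discriminant]\label{thm:vol}
For every $n\geq2$,
\[
\frac{|\Delta|}{|S^{N-3}|}=\binom n2.
\]
\end{thm}

The idea is to compare $\Delta$ with the ambient space. Consider the
Vandermonde polynomial
\[
V(\lambda)=\prod_{1\leq i<j\leq n}(\lambda_j-\lambda_i).
\]
In terms of the ordered eigenvalues, the volume of $\Sym$ has density $cV$ on
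the chamber $\{\lambda_1<\dots<\lambda_n\}$, for some constant $c$. We observe
that the volume of the cone over $\Delta$ has density
$\frac c{2\pi}\|\nabla V\|$ on the walls of this chamber, with the \emph{same}
constant $c$. Since $V$ is harmonic, the divergence theorem turns the Gaussian
integral of the second density into a multiple of the Gaussian integral of the
first. The multiple is the degree of $V$, which is $\binom n2$. In particular,
this explains why the ratio in Theorem~\ref{thm:vol} is an integer, a fact
noted with surprise in \cite{BKL}.

\begin{rem}
The proof in \cite{BKL} first uses the coarea formula, the volume of the
orthogonal group and Mehta's integral to reduce Theorem~\ref{thm:vol} to
Theorem~\ref{thm:charpol} below. The latter is then derived from formulas in
\cite[Chapter 22]{Mehta} by computations with Hermite polynomials, one for even
and one for odd $n$. The same integral is the partition function of a log-gas
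with one particle of charge two and $n-2$ particles of charge one. In this form
it was evaluated by Rider, Sinclair and Xu \cite[Theorem 2.1]{RSX} for even
$n$, using skew-orthogonal polynomials, and by Feng, Tian and Wei
\cite[Lemma 1]{FTW} for all $n$, using Pfaffians and Hermite polynomials. These
two papers treat, more generally, any number of particles of charge two.

Of all these tools we keep only the coarea formula. The Jacobian and fiber
computations in Lemma~\ref{lem:weyl} follow the usual derivation of Weyl's
integration formula; for matrices with a double eigenvalue they were carried
out in \cite[Lemmas 3.1 and 3.2]{BKL}. We give them in full. That $V$ is
harmonic is classical, as is the argument we give for it (see, e.g.,
\cite[Lemma 4.1]{BH}), and this fact underlies the theory of Brownian motion in
a Weyl chamber \cite{Grabiner}. What we have not found in earlier work is the
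interpretation of $|\Delta|$ as a flux, which replaces the evaluation of the
integral.
\end{rem}

\subsection{Random matrix theory}
Write $Q\sim\mathrm{GOE}(m)$ for a random real symmetric $m\times m$ matrix
with density proportional to $e^{-\|Q\|^2/2}$. Our flux computation also gives
the following formula from \cite{BKL} in a few lines. We derive it in
Section~\ref{sec:goe}; it plays no role in the proof of Theorem~\ref{thm:vol}.

\begin{thm}[The integrated second moment]\label{thm:charpol}
For every $m\geq1$,
\[
\int_{\R}\,\mean_{Q\sim\mathrm{GOE}(m)}\big[\det(Q-u\Id)^2\big]\,e^{-u^2}\dd u
=\sqrt\pi\,\frac{(m+2)!}{2^{m+1}}.
\]
\end{thm}

\section{The volume of the discriminant}
In this section we prove Theorem~\ref{thm:vol}. We first fix notation and
recall the coarea formula.

\subsection{The chamber and its walls}
Let $\lambda(A)\in\R^n$ be the vector of eigenvalues of $A\in\Sym$, listed in
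nondecreasing order, so that $\|\lambda(A)\|=\|A\|$. The \emph{Weyl chamber}
and its \emph{walls} are
\begin{align*}
W_0&=\{\lambda\in\R^n:\lambda_1<\dots<\lambda_n\},\\
W_k&=\{\lambda\in\R^n:\lambda_1<\dots<\lambda_k=\lambda_{k+1}<\dots<\lambda_n\},
\qquad 1\leq k\leq n-1.
\end{align*}
They carry the Euclidean volume of dimension $n$ and $n-1$, respectively. Put
\[
M_k=\{A\in\Sym:\lambda(A)\in W_k\},\qquad 0\leq k\leq n-1.
\]
The set $M_0$ is open and has full measure, since its complement is the zero
set of the nonzero polynomial $V(\lambda(A))^2$. The sets $M_1,\dots,M_{n-1}$
partition the cone over $\Delta_{\mathrm{sm}}$ into relatively open pieces, so
they are manifolds of dimension $N-2$. (For $n=2$ we include the origin in the
cone, which does not affect any integral.)

For $1\leq k\leq n-1$ write $V=(\lambda_{k+1}-\lambda_k)V_k$, where $V_k$ is
the product of the remaining factors. On $W_k$ the first factor vanishes and
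$V_k>0$, so
\begin{equation}\label{eq:grad}
\nabla V=V_k\cdot(e_{k+1}-e_k)\quad\text{and}\quad
\|\nabla V\|=\sqrt2\,V_k\qquad\text{on }W_k.
\end{equation}
In particular, $\nabla V$ is orthogonal to each wall and points into the
chamber.

We use the coarea formula in the following form \cite[Theorem 17.8]{BC}. If
$p:X\to Y$ is a smooth surjective submersion of Riemannian manifolds and
$h\geq0$ is a measurable function on $Y$, then
\begin{equation}\label{eq:coarea}
\int_Y h(y)\,|p^{-1}(y)|\dd y=\int_X h(p(x))\,\mathrm{NJ}_xp\dd x.
\end{equation}
The normal Jacobian $\mathrm{NJ}_xp$ is the product of the nonzero singular
values of the differential of $p$ at $x$, and the volume of a zero-dimensional
fiber is its cardinality.

\subsection{Proof of Theorem \ref{thm:vol}}
On any Euclidean space let $\gamma(x)=e^{-\pi\|x\|^2}$. This function has
integral $1$ in every dimension. Polar coordinates on the cone over
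$\Delta_{\mathrm{sm}}$ and on $\R^{N-2}$ give
\[
\sum_{k=1}^{n-1}\int_{M_k}\gamma=|\Delta|\int_0^\infty r^{N-3}e^{-\pi r^2}\dd r
\qquad\text{and}\qquad
1=|S^{N-3}|\int_0^\infty r^{N-3}e^{-\pi r^2}\dd r.
\]
Dividing, we get
\begin{equation}\label{eq:cone}
\frac{|\Delta|}{|S^{N-3}|}=\sum_{k=1}^{n-1}\int_{M_k}\gamma.
\end{equation}
The next lemma moves these integrals to the walls.

\begin{lemma}\label{lem:weyl}
There is a constant $c>0$, depending only on $n$, such that
\[
\int_{M_0}\gamma=c\int_{W_0}\gamma\,V
\qquad\text{and}\qquad
\int_{M_k}\gamma=\frac c{2\pi}\int_{W_k}\gamma\,\|\nabla V\|
\quad\text{for }1\leq k\leq n-1.
\]
\end{lemma}

\begin{proof}
Give $O(n)\subset\R^{n\times n}$ the metric induced by the Frobenius norm. For
$0\leq k\leq n-1$ the map
\[
p:O(n)\times W_k\to M_k,\qquad (C,\lambda)\mapsto C\Lambda C^T,
\quad\text{where }\Lambda=\diag(\lambda),
\]
is onto by the spectral theorem. It intertwines left translation on $O(n)$
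with conjugation on $M_k$. Both act by isometries, so it suffices to compute
the differential at $C=\Id$. There it is
$(X,\mu)\mapsto X\Lambda-\Lambda X+\diag(\mu)$, with $X$ skew-symmetric and
$\mu$ tangent to $W_k$. It embeds the tangent space of $W_k$ isometrically into
the diagonal matrices. On the standard orthonormal basis of the skew-symmetric
matrices it acts by
\[
\frac{E_{ij}-E_{ji}}{\sqrt2}\ \longmapsto\
(\lambda_j-\lambda_i)\,\frac{E_{ij}+E_{ji}}{\sqrt2},\qquad i<j,
\]
where the $E_{ij}$ are the matrix units. The matrices $(E_{ij}+E_{ji})/\sqrt2$
are orthonormal and orthogonal to the diagonal matrices. Hence the rank is $N$
for $k=0$ and $N-2$ for $k\geq1$, so $p$ is a submersion. Its normal Jacobian
is the product of the nonzero differences $\lambda_j-\lambda_i$, $i<j$. This is
$V$ for $k=0$, and $V_k=\|\nabla V\|/\sqrt2$ for $k\geq1$.

The fiber over $C\Lambda C^T$ is $CH\times\{\lambda\}$, where $H$ is the group
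of orthogonal matrices commuting with $\Lambda$. For $k=0$ the group $H=O(1)^n$
has $2^n$ points. For $k\geq1$ the group $H\cong O(2)\times O(1)^{n-2}$
consists of $2^{n-1}$ circles. Each has length $2\pi\sqrt2$, because the
generator $E_{k,k+1}-E_{k+1,k}$ of the rotations has norm $\sqrt2$. Thus
\eqref{eq:coarea} with $h=\gamma$ reads
\[
2^n\int_{M_0}\gamma=|O(n)|\int_{W_0}\gamma\,V,
\qquad
2^{n}\pi\sqrt2\int_{M_k}\gamma=\frac{|O(n)|}{\sqrt2}\int_{W_k}\gamma\,\|\nabla V\|.
\]
The claim follows with $c=2^{-n}|O(n)|$.
\end{proof}

We now pass from the walls to the chamber.

\begin{lemma}\label{lem:flux}
Let $a>0$ and $g(\lambda)=e^{-a\|\lambda\|^2}$. Then
\[
\sum_{k=1}^{n-1}\int_{W_k}g\,\|\nabla V\|=2a\binom n2\int_{W_0}g\,V.
\]
\end{lemma}

\begin{proof}
The Laplacian $\dv\nabla V$ is an antisymmetric polynomial, so it is divisible
by every $\lambda_j-\lambda_i$, and hence by $V$. Its degree is smaller than
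that of $V$, so it is zero. Moreover,
$\langle\lambda,\nabla V\rangle=\binom n2V$ by Euler's identity for homogeneous
polynomials. Since $\nabla g=-2ag\lambda$, we obtain
\[
\dv(g\,\nabla V)=\langle\nabla g,\nabla V\rangle=-2a\binom n2\,g\,V.
\]
Apply the divergence theorem on the bounded convex set
$W_0\cap\{\|\lambda\|<R\}$. Up to a set of surface measure zero, its boundary
consists of pieces of the walls and a piece of the sphere of radius $R$. By
\eqref{eq:grad}, the outward normal component of $g\,\nabla V$ on $W_k$ is
$-g\,\|\nabla V\|$. The flux through the spherical piece is bounded by a
polynomial in $R$ times $e^{-aR^2}$. Letting $R\to\infty$ proves the lemma.
\end{proof}

Combining \eqref{eq:cone}, Lemma~\ref{lem:weyl} and Lemma~\ref{lem:flux} with
$a=\pi$, we conclude that
\[
\frac{|\Delta|}{|S^{N-3}|}
=\frac c{2\pi}\sum_{k=1}^{n-1}\int_{W_k}\gamma\,\|\nabla V\|
=\binom n2\,c\int_{W_0}\gamma\,V
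=\binom n2\int_{M_0}\gamma
=\binom n2,
\]
where the last step holds because $M_0$ has full measure in $\Sym$. \qed

\section{The integrated second moment for a GOE matrix}\label{sec:goe}
In this section we deduce Theorem~\ref{thm:charpol} from
Lemma~\ref{lem:flux}. We need two standard facts
\cite[Section 3.1 and (17.6.7)]{Mehta}. The unordered eigenvalues of a
$\mathrm{GOE}(m)$ matrix have density $Z_m^{-1}|V(\mu)|\,e^{-\|\mu\|^2/2}$ on
$\R^m$, where $V(\mu)$ is the Vandermonde polynomial in $m$ variables, and the
normalizing constant is Mehta's integral
\begin{equation}\label{eq:mehta}
Z_m=(2\pi)^{m/2}\prod_{i=1}^m\frac{\Gamma(1+\frac i2)}{\Gamma(\frac32)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:charpol}]
Call the integral in the theorem $I_m$, and take $n=m+2$ and $a=\frac12$ in
Lemma~\ref{lem:flux}. The right-hand side of the lemma is
$\binom n2Z_{n}/n!=Z_{m+2}/(2\,m!)$.

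A point on one of the walls is determined by its simple coordinates
$\mu_1<\dots<\mu_m$ and its double coordinate
$u\in\R\setminus\{\mu_1,\dots,\mu_m\}$. In these coordinates the volume element
is $\sqrt2\dd\mu\dd u$, and \eqref{eq:grad} gives
$\|\nabla V\|=\sqrt2\,V(\mu)\prod_{i}(\mu_i-u)^2$. So the left-hand side of the
lemma is
\[
2\int_\R\int_{\mu_1<\dots<\mu_m}V(\mu)\prod_{i=1}^m(\mu_i-u)^2\,
e^{-\|\mu\|^2/2-u^2}\dd\mu\dd u=\frac{2Z_m}{m!}\,I_m.
\]
Equating the two sides, and using \eqref{eq:mehta} and the duplication formula
$\Gamma(z)\Gamma(z+\frac12)=2^{1-2z}\sqrt\pi\,\Gamma(2z)$, we find
\[
I_m=\frac{Z_{m+2}}{4Z_m}
=2\,\Gamma\Big(\frac{m+3}2\Big)\Gamma\Big(\frac{m+4}2\Big)
=\sqrt\pi\,\frac{(m+2)!}{2^{m+1}}.\qedhere
\]
\end{proof}

\end{document}
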